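\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\sd}{\bigtriangleup}

\begin{document}

\title{Matchings, inner amenable groupoids and central sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida and Tucker-Drob proved that compact extensions preserve inner amenability of ergodic discrete p.m.p.\ groupoids, and in particular that free ergodic compact actions of inner amenable groups have inner amenable orbit equivalence relations.
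They proved parallel theorems for stability and for the existence of a non-trivial central sequence in the full group.
We give short proofs of all three theorems, based on maximal matchings among finitely many points of a compact group.
The proof for inner amenability does not require ergodicity.
\end{abstract}

\maketitle


\section{Introduction}

Inner amenability of a countable group, a notion due to Effros \cite{effros}, asks for a sequence of probability measures on the group which escapes to infinity and is asymptotically invariant under conjugation.
Kida and Tucker-Drob \cite{ktd} extended the notion to discrete probability-measure-preserving (p.m.p.)\ groupoids and showed that it passes to compact extensions.
They obtained the same permanence for two stronger properties of an ergodic equivalence relation: being \textit{Schmidt}, i.e., having a non-trivial central sequence in the full group, and being \textit{stable} in the sense of Jones-Schmidt \cite{js}.
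In each case the substance lies in a theorem on cocycles \cite[Theorems 4.4, 5.7 and 5.13]{ktd}: given a cocycle $\alpha$ into a compact group $K$, the sequence witnessing the property can be chosen so that $\alpha$ approaches the identity along it.
The purpose of this paper is to give a simpler proof of these three theorems.

Let us first recall the earlier approach.
Giordano-de la Harpe \cite{gdlh} showed that inner amenability passes to finite-index subgroups.
Their argument is recast in \cite[Section 4]{ktd} as a convolution of means (see also \cite{dtw}), and rests on the fact that for two independent samples $\delta$, $\delta'$, the quotient $\alpha(\delta)\alpha(\delta')^{-1}$ is near the identity with positive probability.
This probability shrinks with the prescribed neighborhood, and much of the work in \cite{ktd} goes into restoring the lost mass.
For inner amenability, one passes to an invariant mean, restricts and renormalizes it using ergodicity, and returns to functions through a transfinite induction \cite[Lemma 3.18]{ktd}.
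For the other two properties, one patches together pieces of infinitely many transformations while controlling the accumulated error \cite[Lemmas 5.1--5.4]{ktd}.
We refer to \cite{mar} and \cite[Section 4]{spaas} for related constructions by maximality arguments.

We keep the quotients $\delta (\delta')^{-1}$, but take many samples at once and pair them off.
Among any finite number of points of $K$, a maximal matching of nearby points leaves out only a bounded number.
Hence the loss of mass does not occur, and there is nothing to restore.
The required facts on matchings are in Section \ref{sec-match}, which follows the preliminaries in Section \ref{sec-pre}.

In Section \ref{sec-ia}, we match independent samples drawn from a term of an inner amenability sequence.
This yields the theorem for inner amenability by a direct construction, with no ergodicity assumption (Theorem \ref{thm-ia} and Corollary \ref{cor-ia}).
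In Section \ref{sec-cs}, we match the points in the orbits of a periodic central sequence to obtain the theorem for stability (Theorem \ref{thm-stable}), and use a single edge of the same kind of graph for the Schmidt case (Theorem \ref{thm-schmidt}).

No result of \cite{ktd} is assumed, and the steps modeled on that paper are indicated where they occur.
Apart from standard facts on measured groupoids, we use Mazur's lemma, the uniqueness of the ergodic aperiodic hyperfinite p.m.p.\ equivalence relation \cite{dye}, and the stability criterion of Jones-Schmidt, stated in Subsection \ref{subsec-seq}.
The last two, which are also used in \cite{ktd}, are needed only in Section \ref{sec-cs}.

All sets and maps below are Borel, and null sets are ignored.


\section{Groupoid preliminaries and notation}\label{sec-pre}

Our notation follows \cite{ktd}.
Let $(\calg, \mu)$ be a discrete p.m.p.\ groupoid with unit space $X$, source map $s$ and range map $r$.
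We write $\calg_x\defeq s^{-1}(x)$, $\calg^x\defeq r^{-1}(x)$ and $\calg_A\defeq r^{-1}(A)\cap s^{-1}(A)$.
Integrating the counting measures on the fibers of $s$, or equally of $r$, against $\mu$ gives a measure $\mu^1$ on $\calg$.

The \textit{full group} $[\calg]$ consists of the subsets $\phi \subset \calg$ which both $s$ and $r$ map bijectively onto $X$.
The element of $\phi$ with source $x$ is denoted by $\phi_x$.
The full group is separable for the metric $\mu(\{ \, x\mid \phi_x\neq \psi_x\, \})$, and countably many of its elements cover $\calg$.
Each $\phi \in [\calg]$ defines the $\mu^1$-preserving groupoid automorphism
\[c_\phi(\gamma)\defeq \phi_{r(\gamma)}\gamma (\phi_{s(\gamma)})^{-1},\]
and we put $\xi^\phi \defeq \xi \circ c_\phi$ for a function $\xi$ on $\calg$.

A function $\xi \colon \calg \to [0, 1]$ is \textit{doubly stochastic} if its sums over $\calg_x$ and over $\calg^x$ are equal to $1$ for almost every $x$.
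Since the fibers are countable, the measures $\xi \mu^1$ with $\xi$ doubly stochastic are exactly the probability measures on $\calg$ which both $s$ and $r$ push forward to $\mu$.

\begin{defn}[{\cite[Definition 3.1]{ktd}}]\label{def-ia}
An \textit{inner amenability sequence} for $(\calg, \mu)$ is a sequence $(\xi_n)$ of doubly stochastic functions such that
\begin{enumerate}
\item[(i)] $\int_{\calg_A}\xi_n\, d\mu^1\to \mu(A)$ for all $A\subset X$,
\item[(ii)] $\Vert \xi_n^\phi -\xi_n\Vert_1\to 0$ for all $\phi \in [\calg]$, and
\item[(iii)] $\int_D\xi_n\, d\mu^1\to 0$ for all $D\subset \calg$ of finite measure.
\end{enumerate}
If there is such a sequence, then $(\calg, \mu)$ is \textit{inner amenable}.
\end{defn}

For a doubly stochastic $\xi$ and a map $b$ from $X$ into a compact metric space with metric $d\leq 1$, we put
\[\partial_\xi(b)\defeq \int_\calg d(b(r(\gamma)), b(s(\gamma)))\, \xi(\gamma)\, d\mu^1(\gamma).\]
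For $A\subset X$, we write $\partial_\xi(A)\defeq \partial_\xi(1_A)=2(\mu(A)-\int_{\calg_A}\xi \, d\mu^1)$.
Thus condition (i) says that $\partial_{\xi_n}(A)\to 0$.
The following routine lemma reduces Definition \ref{def-ia} to countably many conditions (cf.\ \cite[Remark 3.3]{js} and \cite[Remark 3.9]{ktd}).

\begin{lem}\label{lem-test}
Let $(\xi_n)$ be a sequence of doubly stochastic functions.
Let $\cala$ be a family of sets generating the measure algebra of $\mu$, and let $\phi_1, \phi_2,\ldots \in [\calg]$ cover $\calg$.
\begin{enumerate}
\item[(a)] If {\rm (i)} holds for $A\in \cala$, then it holds for all $A$, and $\partial_{\xi_n}(b)\to 0$ for every map $b$ as above.
\item[(b)] If {\rm (i)} holds, and {\rm (ii)} holds for each $\phi_k$, then {\rm (ii)} holds for all $\phi$.
\item[(c)] If {\rm (iii)} holds for each $D=\phi_k$, then it holds for all $D$.
\end{enumerate}
\end{lem}

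\begin{proof}
The function $\partial_\xi$ on sets is invariant under complements, is subadditive, and satisfies $\partial_\xi(A)\leq 2\mu(A)$.
Hence the sets $A$ with $\partial_{\xi_n}(A)\to 0$ form a closed subalgebra of the measure algebra.
If $X$ is partitioned into finitely many sets $A_k$ whose images under $b$ have diameter less than $\tau$, then $\partial_\xi(b)\leq \tau +\sum_k\partial_\xi(A_k)$.
This gives (a).

Given $\phi \in [\calg]$, take a partition $X=\bigsqcup_kA_k$ with $\phi_x=(\phi_k)_x$ for $x\in A_k$.
Then $\xi_n^\phi =\xi_n^{\phi_k}$ on $\calg_{A_k}$.
Both $(\xi_n)$ and $(\xi_n^\phi)$ satisfy (i), so their integrals off $\bigcup_{k\leq l}\calg_{A_k}$ tend to $\sum_{k>l}\mu(A_k)$.
Therefore $\limsup_n\Vert \xi_n^\phi -\xi_n\Vert_1\leq 2\sum_{k>l}\mu(A_k)$ for every $l$, which gives (b).
Finally (c) holds because $\xi_n\leq 1$ and $\mu^1(D\setminus \bigcup_{k\leq l}\phi_k)\to 0$ as $l\to \infty$.
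\end{proof}

From now on, $K$ is a compact metrizable group with identity $e$ and a compatible bi-invariant metric $d\leq 1$.
A \textit{cocycle} is a groupoid homomorphism $\alpha \colon \calg \to K$.
Let $K$ act on a standard probability space $(Z, \zeta)$ through a weakly continuous homomorphism into $\aut(Z, \zeta)$.
For instance, $K$ may be a compact subgroup of $\aut(Z, \zeta)$, or $Z$ may be a homogeneous space $K/L$.
The associated \textit{compact extension} is the groupoid $\tilde{\calg}\defeq \calg \times Z$ on $(X\times Z, \mu \times \zeta)$, in which $(\gamma, z)$ has source $(s(\gamma), z)$ and range $(r(\gamma), \alpha(\gamma)z)$, and the product is induced from $\calg$.
A doubly stochastic function $\xi$ on $\calg$ lifts to the doubly stochastic function $\tilde{\xi}(\gamma, z)\defeq \xi(\gamma)$.
The next lemma is the lifting argument of \cite[Corollary 4.7]{ktd}.

\begin{lem}\label{lem-lift}
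Let $(\xi_n)$ be a sequence of doubly stochastic functions satisfying {\rm (i)} and {\rm (ii)}, and suppose that $\int d(\alpha(\gamma), e)\, \xi_n(\gamma)\, d\mu^1(\gamma)\to 0$.
Then $(\tilde{\xi}_n)$ satisfies {\rm (i)} and {\rm (ii)}.
It satisfies {\rm (iii)} if $(\xi_n)$ does.
\end{lem}

\begin{proof}
For $A\subset X$ and $B\subset Z$, we have
\[\partial_{\tilde{\xi}_n}(A\times B)\leq \partial_{\xi_n}(A)+\int_\calg \zeta(\alpha(\gamma)B\sd B)\, \xi_n(\gamma)\, d\mu^1(\gamma)\to 0,\]
since $k\mapsto \zeta(kB\sd B)$ is continuous and vanishes at $e$.
For $\phi \in [\calg]$, the quantities in (ii) and (iii) for $\tilde{\xi}_n$ and $\phi \times Z\in [\tilde{\calg}]$ are equal to those for $\xi_n$ and $\phi$.
Countably many of the sets $\phi \times Z$ cover $\tilde{\calg}$, so Lemma \ref{lem-test} applies.
\end{proof}


\section{Matchings in a compact group}\label{sec-match}

Fix $\ve >0$, and choose $N$ such that $K$ is covered by $N$ sets of diameter less than $\ve$.
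Let $M$ be a positive integer.
For $a=(a_1,\ldots, a_M)\in K^M$ and $t\in [\ve, 2\ve]$, let $\Gamma_t(a)$ be the graph on $\{ 1,\ldots, M\}$ in which distinct vertices $i$ and $j$ are adjacent when $d(a_i, a_j)<t$.

For each of the finitely many graphs $\Gamma$ on this vertex set, fix a maximal matching, i.e., a maximal family of disjoint edges.
Let $\sigma_\Gamma$ be the involution which exchanges the endpoints of each of these edges and fixes the other vertices.
By bi-invariance of $d$, for $\sigma =\sigma_{\Gamma_t(a)}$ we have
\begin{equation}\label{eq-close}
d(a_ia_{\sigma(i)}^{-1}, e)<2\ve \quad \text{for all } i.
\end{equation}

\begin{lem}\label{lem-match}
Let $a\in K^M$.
\begin{enumerate}
\item[(a)] Every set of more than $N$ vertices contains an edge of $\Gamma_t(a)$, and $\sigma_{\Gamma_t(a)}$ has at most $N$ fixed points.
\item[(b)] If $a_i'=b_ia_ib_0^{-1}$ with $b_0,\ldots, b_M\in K$, then the set of $t\in [\ve, 2\ve]$ with $\Gamma_t(a')\neq \Gamma_t(a)$ has Lebesgue measure at most $M\sum_{i=1}^Md(b_i, b_0)$.
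\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (a) is the pigeonhole principle.
The second follows since, by maximality, no edge joins two fixed points.

For (b), note that $d(a_i', b_0a_ib_0^{-1})=d(b_i, b_0)$ and that conjugation by $b_0$ is an isometry.
Hence
\[|d(a_i', a_j')-d(a_i, a_j)|\leq d(b_i, b_0)+d(b_j, b_0).\]
The two graphs disagree on the pair $\{ i, j\}$ only if $t$ lies between $d(a_i', a_j')$ and $d(a_i, a_j)$.
It remains to sum over all pairs.
\end{proof}

Part (b) lets us handle the discontinuity of $\Gamma_t(a)$ in $a$ by averaging over $t$, in the manner of Namioka's trick \cite{nam}.
The behavior of $\alpha$ under conjugation, to which we will apply it, is also the basis of \cite[Claims 4.5 and 5.8]{ktd}.


\section{Compact extensions and inner amenability}\label{sec-ia}

Let $(\calg, \mu)$ be a discrete p.m.p.\ groupoid and $\alpha \colon \calg \to K$ a cocycle.
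Let $\ve$, $N$ and $M$ be as in Section \ref{sec-match}.
Given a doubly stochastic function $\eta$, we make the following random choices:
\begin{itemize}
\item a point $x\in X$ with law $\mu$, and then $\delta_1,\ldots, \delta_M\in \calg_x$, independently and each with law $\eta|_{\calg_x}$;
\item a number $t\in [\ve, 2\ve]$ and an index $i\in \{ 1,\ldots, M\}$, uniformly and independently of each other and of the above.
\end{itemize}
Let $P_\eta$ be the law of $(\delta_1,\ldots, \delta_M, t, i)$, and put
\[\Gamma \defeq \Gamma_t(\alpha(\delta_1),\ldots, \alpha(\delta_M)),\qquad \sigma \defeq \sigma_\Gamma,\qquad \pi(\delta_1,\ldots, \delta_M, t, i)\defeq \delta_i\delta_{\sigma(i)}^{-1}.\]
The map $\pi$ takes values in $\calg$ and does not depend on $\eta$.

\begin{prop}\label{prop-hat}
We have $\pi_*P_\eta =\hat{\eta}\mu^1$ for a doubly stochastic function $\hat{\eta}$ supported on $\{ \, \gamma \mid d(\alpha(\gamma), e)<2\ve \, \}$.
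For all $A\subset X$ and $\phi \in [\calg]$, putting $b(x)\defeq \alpha(\phi_x)$, we have
\begin{align}
\partial_{\hat{\eta}}(A)&\leq 2\partial_\eta(A),\label{eq-1}\\
\Vert \hat{\eta}^\phi -\hat{\eta}\Vert_1&\leq M\Vert \eta^\phi -\eta \Vert_1+2\ve^{-1}M^2\partial_\eta(b),\label{eq-2}\\
\int_\phi \hat{\eta}\, d\mu^1&\leq N/M+M^2\Vert \eta \Vert_2.\label{eq-3}
\end{align}
\end{prop}

\begin{proof}
Conditionally on $\delta_1,\ldots, \delta_M$ and $t$, each of the indices $i$ and $\sigma(i)$ is uniformly distributed, because $\sigma$ is a permutation.
Hence $\delta_i$ and $\delta_{\sigma(i)}$ both have law $\eta \mu^1$.
Their ranges, which are the range and the source of $\pi$, therefore both have law $\mu$.
This proves that $\hat{\eta}$ exists and is doubly stochastic, and \eqref{eq-close} gives its support.
Inequality \eqref{eq-1} is the expectation of
\[|1_A(r(\delta_i))-1_A(r(\delta_{\sigma(i)}))|\leq |1_A(r(\delta_i))-1_A(x)|+|1_A(r(\delta_{\sigma(i)}))-1_A(x)|.\]

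For \eqref{eq-2}, let $c\defeq c_\phi$ act on the tuples $(\delta_1,\ldots, \delta_M, t, i)$ through the first $M$ coordinates, and let $\Vert \cdot \Vert$ denote the total variation norm, normalized so that $\Vert \xi \mu^1\Vert =\Vert \xi \Vert_1$.
Since $c_*P_{\eta^\phi}=P_\eta$, changing one sample at a time gives
\[\Vert c_*P_\eta -P_\eta \Vert =\Vert P_\eta -P_{\eta^\phi}\Vert \leq M\Vert \eta^\phi -\eta \Vert_1.\]
As $c$ is a groupoid automorphism, $\pi \circ c=c\circ \pi$ at every tuple whose graph $\Gamma$ is not changed by $c$.
We have $\alpha(c(\delta_j))=b(r(\delta_j))\alpha(\delta_j)b(x)^{-1}$.
By Lemma \ref{lem-match} (b), the graph is thus changed with probability at most $\ve^{-1}M^2\partial_\eta(b)$.
Now \eqref{eq-2} follows from
\[\Vert \hat{\eta}^\phi -\hat{\eta}\Vert_1=\Vert c_*\pi_*P_\eta -\pi_*P_\eta \Vert \leq 2P_\eta(\pi \circ c\neq c\circ \pi)+\Vert c_*P_\eta -P_\eta \Vert.\]

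The left hand side of \eqref{eq-3} is the probability that $\pi \in \phi$.
By Lemma \ref{lem-match} (a), the event $\sigma(i)=i$ has probability at most $N/M$.
For fixed $j\neq k$, the event $\delta_j\delta_k^{-1}\in \phi$ means that $\delta_j=\phi_{r(\delta_k)}\delta_k$.
By conditional independence, its probability is at most $\int_X\max_{\calg_x}\eta \, d\mu(x)\leq \Vert \eta \Vert_2$.
Summing over $j\neq k$ gives \eqref{eq-3}.
\end{proof}

For ergodic groupoids, the following is \cite[Theorem 4.4]{ktd}.

\begin{thm}\label{thm-ia}
Let $\alpha \colon \calg \to K$ be a cocycle on an inner amenable discrete p.m.p.\ groupoid $(\calg, \mu)$, and let $V_1, V_2,\ldots$ be neighborhoods of $e$ in $K$.
Then $(\calg, \mu)$ has an inner amenability sequence $(\xi_n)$ with $\xi_n$ supported on $\alpha^{-1}(V_n)$ for every $n$.
\end{thm}

\begin{proof}
Take an inner amenability sequence $(\eta_m)$.
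It is bounded in $L^2(\calg, \mu^1)$, and tends to $0$ weakly there by condition (iii).
Replacing each $\eta_m$ by a finite convex combination of $\eta_m, \eta_{m+1},\ldots$ preserves Definition \ref{def-ia}, so by Mazur's lemma we may assume that $\Vert \eta_m\Vert_2\to 0$.

Let $A_1, A_2,\ldots$ generate the measure algebra, and let $\phi_1, \phi_2,\ldots \in [\calg]$ cover $\calg$.
Given $n$, choose $\ve$ such that $V_n$ contains the $2\ve$-ball about $e$, choose $N$ accordingly, and put $M\defeq 2nN$.
By Proposition \ref{prop-hat} and Lemma \ref{lem-test} (a), if $m$ is large enough, then $\xi_n\defeq \hat{\eta}_m$ is supported on $\alpha^{-1}(V_n)$, and the three numbers
\[\partial_{\xi_n}(A_k),\qquad \Vert \xi_n^{\phi_k}-\xi_n\Vert_1,\qquad \int_{\phi_k}\xi_n\, d\mu^1\]
are less than $1/n$ for all $k\leq n$.
By Lemma \ref{lem-test}, $(\xi_n)$ is an inner amenability sequence.
\end{proof}

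\begin{cor}\label{cor-ia}
Every compact extension of an inner amenable discrete p.m.p.\ groupoid is inner amenable.
In particular, the orbit equivalence relation of a free p.m.p.\ compact action of a countable inner amenable group is inner amenable.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-ia} with $V_n$ the $1/n$-ball about $e$, and then Lemma \ref{lem-lift}.
For the second assertion, view the acting group $G$ as a groupoid with one unit, and let $K$ be the closure of its image in $\aut(Z, \zeta)$, which is compact by hypothesis.
The extension is the translation groupoid $G\ltimes (Z, \zeta)$, and by freeness it is isomorphic to the orbit equivalence relation.
\end{proof}


\section{Compact extensions and central sequences}\label{sec-cs}

In this section, $\calr$ is an ergodic discrete p.m.p.\ equivalence relation on an atomless standard probability space $(X, \mu)$, and $\alpha \colon \calr \to K$ is a cocycle.
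We regard elements of $[\calr]$ as transformations of $X$, and abbreviate $\alpha(Tx, x)$ to $\alpha(T, x)$.

\subsection{Central sequences and stability}\label{subsec-seq}

A sequence $(T_n)$ in $[\calr]$ is \textit{central} if $\mu(\{ gT_n\neq T_ng\})\to 0$ for all $g\in [\calr]$, and is \textit{non-trivial} if $\mu(\{ T_n\neq \mathrm{id}\})\not\to 0$.
A central sequence satisfies $\mu(T_nA\sd A)\to 0$ for all $A\subset X$.
Indeed, some $g\in [\calr]$ has $A$ as its fixed point set, and then $T_nA$ is the fixed point set of $T_ngT_n^{-1}$.
The indicator function $1_T$ of the graph of $T\in [\calr]$ is doubly stochastic, with
\[\partial_{1_T}(A)=\mu(TA\sd A)\quad \text{and}\quad \Vert 1_T^g-1_T\Vert_1=2\mu(\{ gT\neq Tg\}).\]
Thus $(T_n)$ is central if and only if $(1_{T_n})$ satisfies conditions (i) and (ii) of Definition \ref{def-ia}, and Lemmas \ref{lem-test} and \ref{lem-lift} apply to central sequences.
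In particular, if $(T_n)$ is central and $b$ maps $X$ into a compact metric space, then
\begin{equation}\label{eq-b}
\int_Xd(b(T_nx), b(x))\, d\mu(x)\to 0.
\end{equation}

A sequence $(f_n)$ of maps from $X$ into a fixed finite set is \textit{asymptotically invariant} (a.i.) if $\mu(\{ f_n\circ g\neq f_n\})\to 0$ for all $g\in [\calr]$.
It is enough to check this for $g$ in a countable family whose graphs cover $\calr$, since every element of $[\calr]$ agrees piecewise with members of that family.
A sequence of sets is a.i.\ if the sequence of their indicator functions is.

The relation $\calr$ is \textit{stable} if $\calr \cong \calr \times \calr_0$, where $\calr_0$ is the ergodic aperiodic hyperfinite p.m.p.\ equivalence relation.
As in \cite{ktd}, a \textit{pre-stability sequence} $(T_n, A_n)$ consists of a central sequence $(T_n)$ and an a.i.\ sequence of sets $(A_n)$ such that $\inf_n\mu(T_nA_n\setminus A_n)>0$.
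The criterion of Jones-Schmidt \cite[Theorem 3.4]{js} states that \textit{if $\calr$ has a pre-stability sequence, then $\calr$ is stable}.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem-rules}
Let $(T_n)$ and $(T_n')$ be central, and let $(f_n)$ be a.i.\ with values in a finite set $F$.
\begin{enumerate}
\item[(a)] The sequences $(T_nT_n')$ and $(T_n^{-1})$ are central.
\item[(b)] The maps $f_n\circ T_n$ and the sets $\{ T_n\neq T_n'\}$ form a.i.\ sequences.
So does any fixed function of finitely many a.i.\ sequences.
\item[(c)] Let $(U_{n, v})_n$ be central for each $v\in F$.
If $S_n\in [\calr]$ satisfies $S_nx=U_{n, f_n(x)}x$ off a set of measure tending to $0$, then $(S_n)$ is central.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $g\in [\calr]$.
In each case the required identity follows from finitely many identities, each valid off a set of measure tending to $0$.
For example, in (c) we have, off such a set,
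\[S_ngx=U_{n, f_n(gx)}gx=U_{n, f_n(x)}gx=gU_{n, f_n(x)}x=gS_nx.\qedhere\]
\end{proof}

\begin{lem}\label{lem-graph}
Let $\ve >0$, and let $(T_{n, 1})_n,\ldots, (T_{n, M})_n$ be central sequences.
Put $a_n(x)\defeq (\alpha(T_{n, i}, x))_{i=1}^M$.
Then there are $t_n\in [\ve, 2\ve]$ such that the graph-valued maps $\Gamma_n(x)\defeq \Gamma_{t_n}(a_n(x))$ form an a.i.\ sequence.
\end{lem}

\begin{proof}
Let $g\in [\calr]$ and put $b(x)\defeq \alpha(g, x)$.
Off a set of measure tending to $0$, we have $T_{n, i}gx=gT_{n, i}x$ for all $i$, and hence
\[\alpha(T_{n, i}, gx)=b(T_{n, i}x)\, \alpha(T_{n, i}, x)\, b(x)^{-1}.\]
Let $p_n(g, t)$ be the measure of the set of $x$ with $\Gamma_t(a_n(gx))\neq \Gamma_t(a_n(x))$.
Lemma \ref{lem-match} (b) and \eqref{eq-b} show that $\int_\ve^{2\ve}p_n(g, t)\, dt\to 0$.
Take a dense sequence $(g_k)$ in $[\calr]$, and choose $t_n$ at which $\sum_k2^{-k}p_n(g_k, t)$ does not exceed its average over $[\ve, 2\ve]$.
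Then $p_n(g_k, t_n)\to 0$ for every $k$.
\end{proof}

\subsection{Stability under compact extensions}

We now prove \cite[Theorem 5.7]{ktd}.

\begin{thm}\label{thm-stable}
Suppose that $\calr$ is stable, and let $V_1, V_2,\ldots$ be neighborhoods of $e$ in $K$.
Then $\calr$ has a pre-stability sequence $(T_n, A_n)$ such that $\alpha(T_n, x)\in V_n$ for all $n$ and almost all $x$.
\end{thm}

\begin{proof}
Centrality and asymptotic invariance can be tested on a countable dense subset of $[\calr]$.
By a diagonal argument, it therefore suffices to find, for each $\ve >0$, a pre-stability sequence with $d(\alpha(T_n, x), e)<2\ve$ and $\mu(T_nA_n\setminus A_n)\geq 1/4$.

Take $N$ as in Section \ref{sec-match} and put $M\defeq 2N$.
Identify $\calr$ with $\calr \times \calr_0$, where $\calr_0$ is realized by the translation action of $H\defeq \bigoplus_\N \Z /M\Z$ on $\prod_\N \Z /M\Z$.
Let $y_n\colon X\to \Z /M\Z$ be the $n$-th coordinate of the second factor, and let $R_n\in [\calr]$ add $1$ to this coordinate.
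For $g$ in the full group of the first factor and $h\in H$, the map $g\times h$ commutes with $R_n$, and preserves $y_n$ for large $n$.
The product of any set with a cylinder set is $R_n$-invariant for large $n$.
Hence $(y_n)$ is a.i., and $(R_n)$ is central by Lemma \ref{lem-test}.

Apply Lemma \ref{lem-graph} to the powers $T_{n, i}\defeq R_n^i$ to obtain $(\Gamma_n)$.
Each point of $X$ is uniquely of the form $R_n^ix$ with $y_n(x)=0$ and $1\leq i\leq M$.
For such $x$ and $i$, writing $\sigma \defeq \sigma_{\Gamma_n(x)}$, we define $T_n$ and $A_n$ by
\[T_n(R_n^ix)\defeq R_n^{\sigma(i)}x,\qquad R_n^ix\in A_n\iff i<\sigma(i).\]
Then $T_n$ is an involution in $[\calr]$, and $d(\alpha(T_n, \cdot), e)<2\ve$ by \eqref{eq-close}.

The maps $f_n(R_n^ix)\defeq (i, \Gamma_n(x))$ are a fixed function of $y_n$ and $\Gamma_n\circ R_n^{-1},\ldots, \Gamma_n\circ R_n^{-M}$.
The value of $f_n$ at a point determines whether the point lies in $A_n$, and which power of $R_n$ is applied to it by $T_n$.
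By Lemma \ref{lem-rules}, $(A_n)$ is a.i.\ and $(T_n)$ is central.
Finally, $T_nA_n$ is disjoint from $A_n$, and by Lemma \ref{lem-match} (a), $A_n$ contains at least $(M-N)/2=M/4$ of the $M$ points in each $R_n$-orbit.
Thus $\mu(T_nA_n\setminus A_n)\geq 1/4$.
\end{proof}

\subsection{Being Schmidt under compact extensions}

The next theorem is \cite[Theorem 5.13]{ktd}.
The division into a stable and a non-stable case is borrowed from the end of the proof given there, and \eqref{eq-distinct} below is a form of \cite[Lemma 5.6]{ktd}.

\begin{thm}\label{thm-schmidt}
Suppose that $\calr$ is Schmidt, and let $V_1, V_2,\ldots$ be neighborhoods of $e$ in $K$.
Then $[\calr]$ has a non-trivial central sequence $(S_n)$ such that $\mu(\{ \, x\mid \alpha(S_n, x)\notin V_n\, \})\to 0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-stable}, we may assume that $\calr$ is not stable.
Then
\begin{equation}\label{eq-trivial}
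\mu(\{ f_n\circ U_n\neq f_n\})\to 0\quad \text{whenever $(U_n)$ is central and $(f_n)$ is a.i.}
\end{equation}
Otherwise, for some value $v$, a subsequence of $(U_n, f_n^{-1}(v))$ would be a pre-stability sequence, contrary to the Jones-Schmidt criterion.

Take a central sequence $(T_n)$ and $\kappa >0$ with $\mu(\{ T_n\neq \mathrm{id}\})\geq \kappa$ for all $n$.
If $b\colon X\to [0, 1]$ is injective, then for every $\tau >0$,
\[\{ T_m=T_n\neq \mathrm{id}\} \subset \{ |b\circ T_m-b|\geq \tau \} \cup \{ 0<|b\circ T_n-b|<\tau \}.\]
By \eqref{eq-b}, the measure of the left hand side tends to $0$ as $m\to \infty$ with $n$ fixed.
After passing to a subsequence, we thus have
\begin{equation}\label{eq-distinct}
\mu(\{ T_m=T_n\neq \mathrm{id}\})<1/n\quad \text{for all } m>n.
\end{equation}

By a diagonal argument, it suffices to find, for each $\ve >0$, a central sequence $(S_n)$ such that $\liminf_n\mu(\{ S_n\neq \mathrm{id}\})\geq \kappa /2$, and $d(\alpha(S_n, \cdot), e)<2\ve$ off a set of measure tending to $0$.
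Take $N$ as in Section \ref{sec-match} and $M\geq 2N/\kappa$, and apply Lemma \ref{lem-graph} to $T_{n, i}\defeq T_{n+i}$ to obtain $(\Gamma_n)$.
Let $f_n(x)$ be the lexicographically first pair $(i, j)$ such that $i$ and $j$ are adjacent in $\Gamma_n(x)$ and $T_{n, i}x\neq T_{n, j}x$.
If there is no such pair, put $f_n(x)\defeq (1, 1)$.
By Lemma \ref{lem-rules} (b), $(f_n)$ is a.i.

The number of indices $i$ with $T_{n, i}x\neq x$ is at most $M$, and its integral is at least $\kappa M$.
It therefore exceeds $N$ on a set of measure at least $\kappa -N/M\geq \kappa /2$, and on this set two of those indices are adjacent by Lemma \ref{lem-match} (a).
Together with \eqref{eq-distinct}, this gives
\begin{equation}\label{eq-mass}
\mu(\{ f_n\neq (1, 1)\})\geq \kappa /2-M^2/n.
\end{equation}

Let $Y_n$ be the set of $x$ with $f_n(T_{n, i}x)=f_n(x)$ for all $i$.
By \eqref{eq-trivial}, $\mu(Y_n)\to 1$.
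For $x\in Y_n$ with $f_n(x)=(i, j)$, put $u_n(x)\defeq T_{n, j}x$ and $v_n(x)\defeq T_{n, i}x$.
Each of these two points determines $(i, j)$ through $f_n$, and hence determines $x$.
Thus $u_n$ and $v_n$ are injective and measure-preserving on $Y_n$.
Extend $v_nu_n^{-1}$ to an element $S_n\in [\calr]$.

For $y=u_n(x)$ with $f_n(y)=f_n(x)=(i, j)$, we have
\[S_ny=T_{n, i}T_{n, j}^{-1}y\quad \text{and}\quad \alpha(S_n, y)=\alpha(T_{n, i}, x)\alpha(T_{n, j}, x)^{-1}.\]
Since $\mu(u_n(Y_n))\to 1$, the first equation and Lemma \ref{lem-rules} show that $(S_n)$ is central.
The second shows that $d(\alpha(S_n, y), e)<2\ve$.
Moreover $S_ny\neq y$ unless $f_n(y)=(1, 1)$, so \eqref{eq-mass} gives $\liminf_n\mu(\{ S_n\neq \mathrm{id}\})\geq \kappa /2$.
\end{proof}

\begin{cor}\label{cor-cs}
Let $\tilde{\calr}$ be an ergodic compact extension of $\calr$.
If $\calr$ is stable, then so is $\tilde{\calr}$.
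If $\calr$ is Schmidt, then so is $\tilde{\calr}$.
\end{cor}

\begin{proof}
Let $V_n$ be the $1/n$-ball about $e$, and let $(T_n)$ be the central sequence provided by Theorem \ref{thm-stable} or \ref{thm-schmidt}.
By Lemma \ref{lem-lift}, the lifts $\tilde{T}_n(x, z)\defeq (T_nx, \alpha(T_n, x)z)$ form a central sequence in $[\tilde{\calr}]$, and it is non-trivial since $(T_n)$ is.
In the stable case, the sets $A_n\times Z$ are a.i.\ for $\tilde{\calr}$, because the lifts of countably many elements of $[\calr]$ cover $\tilde{\calr}$.
Hence $(\tilde{T}_n, A_n\times Z)$ is a pre-stability sequence, and the Jones-Schmidt criterion applies.
\end{proof}

If $Z=K/L$ and $\alpha$ is not cohomologous to a cocycle into a proper closed subgroup of $K$, then $\tilde{\calr}$ is ergodic by \cite[Corollary 3.8]{z}.
Corollary \ref{cor-cs} therefore contains \cite[Corollaries 5.9 and 5.14]{ktd}.


\begin{thebibliography}{99999}

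\bibitem[DTW]{dtw}B. Duchesne, R. Tucker-Drob, and P. Wesolek, CAT(0) cube complexes and inner amenability, arXiv:1903.01596.

\bibitem[D]{dye}H. A. Dye, On groups of measure preserving transformations. I, \textit{Amer. J. Math.} \textbf{81} (1959), 119--159.

\bibitem[E]{effros}E. G. Effros, Property $\Gamma$ and inner amenability, \textit{Proc. Amer. Math. Soc.} \textbf{47} (1975), 483--486.

\bibitem[GdlH]{gdlh}T. Giordano and P. de la Harpe, Groupes de tresses et moyennabilit\'e int\'erieure, \textit{Ark. Mat.} \textbf{29} (1991), 63--72.

\bibitem[JS]{js}V. F. R. Jones and K. Schmidt, Asymptotically invariant sequences and approximate finiteness, \textit{Amer. J. Math.} \textbf{109} (1987), 91--114.

\bibitem[KTD]{ktd}Y. Kida and R. Tucker-Drob, Inner amenable groupoids and central sequences, \textit{Forum Math. Sigma} \textbf{8} (2020), e29; arXiv:1810.11569. Numbering refers to the version dated January 15, 2020.

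\bibitem[M]{mar}A. Marrakchi, Stability of products of equivalence relations, \textit{Compos. Math.} \textbf{154} (2018), 2005--2019.

\bibitem[N]{nam}I. Namioka, F\o lner's conditions for amenable semi-groups, \textit{Math. Scand.} \textbf{15} (1964), 18--28.

\bibitem[S]{spaas}P. Spaas, Stable decompositions and rigidity for products of countable equivalence relations, arXiv:2102.13216.

\bibitem[Z]{z}R. J. Zimmer, Extensions of ergodic group actions, \textit{Illinois J. Math.} \textbf{20} (1976), 373--409.

\end{thebibliography}

\end{document}
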